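\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{A majority-vote proof of the continuity of the extremal decomposition of free and central states on Cayley trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Coquille, K\"ulske and Le~Ny: for ferromagnetic finite-spin models on a regular tree, the extremal decomposition of a low temperature free or central state has no atoms. An iterated majority vote guesses each spin from the configuration at infinity. These guesses are constant within a typical extremal component, and conditionally independent in disjoint subtrees, so two independently drawn components are mutually singular. The only estimate is a union bound, and the constants do not depend on the model. The same tools give the branch overlap bound without thinning, and extend the dichotomy of Jiang and Lang from Potts models to general finite-spin models.
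\end{abstract}

\tableofcontents

\section{Introduction}

A homogeneous Gibbs measure on a tree can be a mixture of a continuum of inhomogeneous pure states. The basic example is the free state of the Ising model in zero field. On the lattice $\Z^d$ this state is the average of the plus and minus states \cite{Bod06}. On the Cayley tree of order $d$ it is extremal exactly when $d(\tanh\beta)^2\leq1$ \cite{Hig77,BRZ95,Iof96}, and Gandolfo, Maes, Ruiz and Shlosman \cite{GMRS20} showed that at low temperature it has uncountably many extremal components.

Coquille, K\"ulske and Le Ny \cite{CKL} proved that no symmetry is needed for this. Let $\mu$ be the low temperature free state of a clock model, or one of the deformations of it that they call \emph{central states}. Let $\pi(\cdot|\omega)$ be the Gibbs measure with boundary condition $\omega$ at infinity. Their main theorem states that
\begin{equation}\label{sing}
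\mu\otimes\mu\bigl(\{(\omega,\omega'):\pi(\cdot|\omega)\perp\pi(\cdot|\omega')\}\bigr)=1,
\end{equation}
so that the extremal decomposition of $\mu$ has no atoms. Their proof combines an excess energy estimate for contours, Peierls bounds away from bad sites, decorrelation of bad sites, and concentration of overlaps along a thinned branch. K\"ulske and Schubert \cite{KuSc} adapted it to the $A$-localized states of clock models.

The shortest earlier argument that we know is due to Jiang and Lang \cite{JL}. They show that a homogeneous Markov chain state of the Potts model, possibly in a field, either is extremal or satisfies \eqref{sing}. They first characterize the equality of two extremal states through limiting likelihood ratios at all vertices. The conditional independence of subtrees then gives $q^2$ equations for the probabilities that two components coincide, from which they deduce a zero-one law. To obtain the theorem of \cite{CKL} in this way, one must carry the argument over to general interactions and add a proof that $\mu$ is not extremal.

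The purpose of this note is to prove \eqref{sing} directly. To separate two extremal states we need not describe them: it is enough to find a tail observable on which they disagree. We construct a tail-measurable configuration $\tau(\omega)$ by iterated majority votes, and show that it recovers each spin of $\omega$ with probability at least $5/6$. The state $\pi(\cdot|\omega)$ is carried by the event $\{\tau=\tau(\omega)\}$, and the law of $\tau$ has no atoms. This proves \eqref{sing}, non-extremality included, in less than a page. Contours, likelihood ratios, zero-one laws and spectral criteria are not used.

The ingredients have known origins. Error correction by iterated majority of three goes back to von Neumann \cite{vN56}, and recursive majority was studied as a reconstruction method on trees by Mossel \cite{Mos98}. Like Jiang and Lang, we use the conditional independence of subtrees to exclude atoms. The idea of recognizing a component by a frozen pattern underlies both \cite{GMRS20} and \cite{CKL}. Our contribution is to read this pattern off the configuration by an explicit rule, which makes any analysis of the measures $\pi(\cdot|\omega)$ unnecessary.

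Section~\ref{sec-tools} fixes the setting, and Section~\ref{sec-results} states the results. The main theorem is proved in Sections~\ref{sec-key} and~\ref{sec-sing}. The rest of Section~\ref{sec-proofs} treats two complements.

\section{Definitions and tools}\label{sec-tools}

\subsection{Models}

Fix $d,q\geq2$. Let $\mathcal T^d=(V,E)$ be the tree in which all degrees equal $d+1$, with a root $0$. We write $|v|$ for the distance from $v$ to the root, $\bar v$ for the parent of $v\neq0$, and $T_v$ for the set formed by $v$ and its descendants. Let $D_n=\{v:|v|\leq n\}$.

The spins $\sigma_v$ are the coordinates on $\Omega=\Z_q^V$, where $\Z_q=\{0,\dots,q-1\}$. The spins in $\Lambda\subset V$ generate the $\sigma$-algebra $\F_\Lambda$. We put $\F=\F_V$ and denote the tail $\sigma$-algebra by $\F_\infty=\bigcap_n\F_{V\setminus D_n}$.

We consider Gibbs measures at inverse temperature $\beta\in(0,\infty)$ for
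\begin{equation}\label{ham}
H(\omega)=\sum_{\{v,w\}\in E}u_{\omega_v,\omega_w}+\sum_{v\in V}\Psi(\omega_v),
\end{equation}
where $u_{a,b}=u_{b,a}$ and $\Psi(a)$ are real numbers. The class studied in \cite{CKL} is given by
\begin{equation}\label{class}
u_{a,a}=0,\qquad u:=\min_{a\neq b}u_{a,b}>0,\qquad\|\Psi\|_\infty\leq u(d-1)/8.
\end{equation}
A model in this class is a \emph{clock model} if $\Psi=0$ and $u_{a,b}$ depends only on the cyclic distance between $a$ and $b$. Our proofs do not use \eqref{class}.

\subsection{Extremal decomposition}

Let $(\gamma_\Lambda)$ be the Gibbs specification of \eqref{ham}, and let $\mu$ be a Gibbs measure. We recall the standard facts behind the statement \eqref{sing}; see \cite[Chapter~7]{Geo11}. The measure $\mu$ is extremal if and only if it is trivial on $\F_\infty$. For $\mu$-a.e.\ $\omega$, the weak limit $\pi(\cdot|\omega)=\lim_n\gamma_{D_n}(\cdot|\omega)$ exists and is an extremal Gibbs measure. Its law $\alpha_\mu$ is the \emph{extremal decomposition measure} of $\mu$. Finally,
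\begin{equation}\label{cond}
\pi(A|\cdot)=\mu(A|\F_\infty)\quad\mu\text{-a.s., for every }A\in\F.
\end{equation}
The proof of \eqref{sing} uses no property of $\pi$ other than \eqref{cond}.

\subsection{Tree-indexed Markov chains}

\begin{defn}
A \emph{Markov chain state} is a Gibbs measure $\mu$ such that
\begin{equation}\label{chain}
\mu(\sigma_{D_n}=\omega_{D_n})=\rho(\omega_0)\prod_{0<|v|\leq n}P(\omega_{\bar v},\omega_v)
\quad\text{for all $n$ and $\omega$},
\end{equation}
where $P$ is a stochastic matrix with positive entries and $\rho$ is its invariant distribution. Its \emph{laziness parameter} is $p_1=\max_a\,(1-P(a,a))$.
\end{defn}

Free and central states are of this form. Indeed, let
\[
Q(a,b)=\exp\Bigl(-\beta u_{a,b}-\beta\,\frac{\Psi(a)+\Psi(b)}{d+1}\Bigr).
\]
Each positive solution of $x(a)=\sum_bQ(a,b)x(b)^d$ defines a Markov chain state, with $P(a,b)=Q(a,b)x(b)^d/x(a)$ and $\rho$ proportional to $x^{d+1}$ \cite{Zac83}, \cite[Chapter~12]{Geo11}. In a clock model the constant solution gives the \emph{free state}, for which $p_1\leq(q-1)e^{-\beta u}$. The \emph{central states} are by definition those obtained by continuing this solution under small perturbations of $Q$.

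The product form \eqref{chain} gives the following \emph{branching property}. Take a family of pairwise disjoint subtrees $T_v$, $v\neq0$. Given all spins outside them, the configurations $\sigma_{T_v}$ are independent. In each subtree, $\sigma_v$ has law $P(\sigma_{\bar v},\cdot)$, and the chain continues from $\sigma_v$ with matrix $P$. The subtrees remain independent if the spins at their roots are given as well.

\section{Results}\label{sec-results}

\subsection{Reconstruction by majority}

Every vertex $v$ has at least $d^2\geq4$ grandchildren. Fix three of them and call them $v_1,v_2,v_3$. We write $\operatorname{med}$ for the median of three integers. If two of the three are equal, the median is their common value.

\begin{defn}[Majority reconstruction]\label{def-tau}
For $v\in V$ and $n\geq0$, set
\[
\tau^0_v=\sigma_v,\qquad
\tau^{n+1}_v=\operatorname{med}(\tau^n_{v_1},\tau^n_{v_2},\tau^n_{v_3}),\qquad
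\tau_v=\liminf_{n\to\infty}\tau^n_v\in\Z_q.
\]
\end{defn}

The variable $\tau_v^n$ depends only on spins lying $2n$ generations below $v$. Hence $\tau_v$ is measurable with respect to $\F_{T_v}\cap\F_\infty$.

\begin{thm}[Reconstruction]\label{thm-rec}
Let $\mu$ be a Markov chain state with $p_1\leq1/72$. For all $v\in V$ and $a\in\Z_q$,
\[
\mu(\tau_v\neq a\,|\,\sigma_v=a)\leq12p_1\leq\tfrac16.
\]
\end{thm}

\subsection{Continuity of the extremal decomposition}

\begin{thm}[Main theorem]\label{thm-main}
Let $\mu$ be a Markov chain state, for instance a free or central state, with $p_1\leq1/72$. Then $\pi(\cdot|\omega)$ and $\pi(\cdot|\omega')$ are mutually singular for $\mu\otimes\mu$-a.e.\ $(\omega,\omega')$.
\end{thm}

This contains \cite[Theorem~3.3]{CKL}. That theorem has the same conclusion for central states satisfying \eqref{class}, with $\beta$ large and $p_1$ below a model-dependent threshold. For the free state of a clock model, our hypothesis holds as soon as $\beta u\geq\log(72(q-1))$.

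\begin{cor}
Under the same hypothesis, $\alpha_\mu$ has no atoms. In particular $\mu$ is not extremal, and every countable set of extremal states has $\alpha_\mu$-measure zero.
\end{cor}

\begin{proof}
With probability $\alpha_\mu(\{\nu\})^2$, both measures in Theorem~\ref{thm-main} equal $\nu$. They are then not mutually singular, so this probability is zero.
\end{proof}

\subsection{Branch overlaps}

The method also controls the order parameter introduced in \cite{CKL}. Let $x_1,x_2,\dots$ be any distinct vertices on a branch, that is, on an infinite self-avoiding path from the root. Put
\[
\underline\phi^\omega=\liminf_{n\to\infty}\frac1n\sum_{i=1}^n1_{\sigma_{x_i}=\omega_{x_i}}.
\]

\begin{thm}[Branch overlap]\label{thm-overlap}
Let $\mu$ be a Markov chain state with $p_1\leq1/72$. For $\mu$-a.e.\ $\omega$,
\[
\underline\phi^\omega\geq1-26p_1\qquad\pi(\cdot|\omega)\text{-a.s.}
\]
\end{thm}

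This contains \cite[Theorem~3.4]{CKL}, where the $x_i$ must be sufficiently sparse, $n$ runs through the squares, and the bound has a second error term depending on $\beta$.

\subsection{Arbitrary temperatures}

The next statement was proved for Potts models by Jiang and Lang \cite[Theorems~1 and~2]{JL}.

\begin{thm}[Dichotomy]\label{thm-dich}
Every Markov chain state either is extremal or satisfies \eqref{sing}.
\end{thm}

As a by-product, the constant $1/72$ in Theorem~\ref{thm-main} can be improved. The Kesten--Stigum criterion \cite{KS66,MP03} says that $\mu$ is not extremal if $P$ has an eigenvalue $\lambda\neq1$ with $d|\lambda|^2>1$. The eigenvalue $1$ of $P$ is simple, and by Gershgorin's theorem every eigenvalue has modulus at least $1-2p_1$. So \eqref{sing} holds whenever $p_1<\frac12(1-d^{-1/2})$. The Ising free state shows that no larger threshold works for all models. This remark is not used below.

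\subsection{Structure of the proofs}

Theorem~\ref{thm-rec} is an induction on the number of rounds of voting. Lemma~\ref{lem-copies} shows that non-degenerate tail observables of the subtrees force \eqref{sing}. These two steps are the whole proof of Theorem~\ref{thm-main}. Theorems~\ref{thm-overlap} and~\ref{thm-dich} are derived afterwards from the same tools.

\section{Proofs}\label{sec-proofs}

\subsection{The error of the majority vote}\label{sec-key}

\begin{proof}[Proof of Theorem~\ref{thm-rec}]
Call $v$ \emph{$n$-faulty} if $\tau_v^m\neq\sigma_v$ for some $m\leq n$, and let
\[
e_n=\sup_{v,a}\mu(v\text{ is $n$-faulty}\,|\,\sigma_v=a).
\]
Then $e_0=0$. Suppose that $v_1,v_2,v_3$ all carry the spin $\sigma_v$, and that at most one of them is $n$-faulty. The other two then force $\tau_v^{m+1}=\sigma_v$ for all $m\leq n$, so $v$ is not $(n+1)$-faulty.

Given $\sigma_v=a$, each $\sigma_{v_i}$ differs from $a$ with probability at most $2p_1$. Given in addition that all three equal $a$, the events $\{v_i\text{ is $n$-faulty}\}$ are independent by the branching property, and each has probability at most $e_n$. A union bound over the three grandchildren and the three pairs of them yields
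\[
e_{n+1}\leq6p_1+3e_n^2.
\]
For $p_1\leq1/72$ we have $3(12p_1)^2\leq6p_1$, so by induction $e_n\leq12p_1$ for all $n$. The events $\{v\text{ is $n$-faulty}\}$ increase with $n$, and their union contains $\{\tau_v\neq\sigma_v\}$. The theorem follows.
\end{proof}

\subsection{From reconstruction to almost sure singularity}\label{sec-sing}

\begin{lemma}\label{lem-copies}
Let $\mu$ be a Markov chain state. For each $v\neq0$, let $\xi_v:\Omega\to\Z_q$ be measurable with respect to $\F_{T_v}\cap\F_\infty$. Suppose that for some $\theta<1$,
\[
\mu(\xi_v=b\,|\,\sigma_{\bar v}=a)\leq\theta\qquad\text{for all }v\neq0\text{ and }a,b\in\Z_q.
\]
Then \eqref{sing} holds.
\end{lemma}

\begin{proof}
Write $\xi=(\xi_v)_{v\neq0}$. Applying \eqref{cond} to the countably many tail events $\{\xi_v=b\}$ gives
\begin{equation}\label{frozen}
\pi\bigl(\xi=\xi(\omega)\,\big|\,\omega\bigr)=1\qquad\text{for $\mu$-a.e.\ }\omega.
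\end{equation}
Given the spins in $D_n$, the variables $\xi_v$ with $|v|=n+1$ are independent, and each takes any prescribed value with probability at most $\theta$. Hence, for every $\eta\in\Z_q^{V\setminus\{0\}}$,
\[
\mu(\xi=\eta)\leq\theta^{(d+1)d^n}\xrightarrow[n\to\infty]{}0.
\]
By Fubini's theorem, $\xi(\omega)\neq\xi(\omega')$ for $\mu\otimes\mu$-a.e.\ $(\omega,\omega')$. By \eqref{frozen}, the measures $\pi(\cdot|\omega)$ and $\pi(\cdot|\omega')$ are therefore almost surely carried by disjoint events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\delta>0$ be the smallest entry of $P$. By Theorem~\ref{thm-rec}, for all $v\neq0$ and $a,c\in\Z_q$,
\[
\mu(\tau_v=c\,|\,\sigma_{\bar v}=a)\geq P(a,c)\,\mu(\tau_v=c\,|\,\sigma_v=c)\geq\tfrac56\delta.
\]
Since $q\geq2$, Lemma~\ref{lem-copies} applies with $\xi_v=\tau_v$ and $\theta=1-\frac56\delta$.
\end{proof}

\subsection{Overlap control}

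\begin{proof}[Proof of Theorem~\ref{thm-overlap}]
Choose a child $y_i$ of $x_i$ off the branch, and let $E_i=\{\tau_{y_i}\neq\sigma_{x_i}\}$. The subtrees $T_{y_i}$ are disjoint from each other and from the branch. Given the spins outside them, the events $E_i$ are independent, and by Theorem~\ref{thm-rec} each has probability at most $p_1+12p_1$. By the strong law of large numbers for bounded independent variables, the event
\[
G=\Bigl\{\limsup_{n\to\infty}\frac1n\sum_{i=1}^n1_{E_i}\leq13p_1\Bigr\}
\]
has $\mu(G)=1$.

By \eqref{cond} and \eqref{frozen}, the following holds for $\mu$-a.e.\ $\omega$ and $\pi(\cdot|\omega)$-a.e.\ configuration $\sigma$: both $\omega$ and $\sigma$ lie in $G$, and $\tau_{y_i}(\sigma)=\tau_{y_i}(\omega)$ for all $i$. For such a pair, $\sigma_{x_i}\neq\omega_{x_i}$ implies that $\sigma\in E_i$ or $\omega\in E_i$. These indices $i$ thus have upper density at most $26p_1$.
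\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm-dich}]
Let $\F^v_\infty=\bigcap_n\F_{T_v\setminus D_n}$, which is contained in $\F_{T_v}\cap\F_\infty$.

Suppose first that $0<\mu(A)<1$ for some $A\in\F_\infty^w$ with $|w|=1$. For each $v\neq0$, transport $A$ to an event $A_v\in\F^v_\infty$ by an isomorphism of the rooted trees $T_w$ and $T_v$. Then
\[
\mu(A_v\,|\,\sigma_{\bar v}=a)=\sum_bP(a,b)\,\mu(A\,|\,\sigma_w=b).
\]
These $q$ numbers do not depend on $v$, and they lie in $(0,1)$ because $P$ has positive entries. Lemma~\ref{lem-copies} with $\xi_v=1_{A_v}$ gives \eqref{sing}.

Suppose instead that $\mu$ is trivial on $\F^w_\infty$ whenever $|w|=1$. Let $\tilde\mu$ be the product of the marginals of $\mu$ on $\{0\}$ and on the subtrees $T_w$, $|w|=1$. Take cylinder events $C_0\in\F_{\{0\}}$ and $C_w\in\F_{T_w}$, and let $C$ be their intersection. Backward martingale convergence gives, $\tilde\mu$-a.s.,
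\[
\tilde\mu(C\,|\,\F_\infty)
=\lim_{n\to\infty}\mu(C_0)\prod_{|w|=1}\mu(C_w\,|\,\F_{T_w\setminus D_n})
=\tilde\mu(C).
\]
The events $C$ form a generating $\pi$-system. Thus under $\tilde\mu$ the tail $\F_\infty$ is independent of $\F$, and hence trivial. Since $\mu$ has the density $\prod_{|w|=1}P(\sigma_0,\sigma_w)/\rho(\sigma_w)$ with respect to $\tilde\mu$, it is also trivial on $\F_\infty$. So $\mu$ is extremal.
\end{proof}

\end{document}
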